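\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cay}{\mathrm{c}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\tp}{{}^{\mathrm t}\!}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{theointro}{Theorem}
\newtheorem{corointro}[theointro]{Corollary}

\begin{document}

\title{The basis problem for a single even unimodular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
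Let $L$ be an even unimodular lattice of rank $n>4g+4$. We determine which Siegel cuspforms for $\Sp_{2g}(\Z)$ are harmonic theta series of $L$, in all sufficiently large weights, scalar or vector-valued. They are exactly the forms whose primitive Fourier coefficients are supported on the primitive sublattices of $L$. In particular, for each $g$ there is one lattice whose theta series give all the cuspforms of large weight. For $g\leq 2$ and in large weight, the theta series of the Leech lattice are exactly the cuspforms vanishing to order at least $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be an even unimodular lattice in a Euclidean space $V$ of dimension $n$, and let $g\geq 1$. Let $\rho$ be an irreducible representation of $\GL_g(\C)$ with highest weight $k_1\geq\dots\geq k_g>n/2$, and set $\rho_0=\rho\otimes\det^{-n/2}$. Consider a pluriharmonic polynomial $P$ on $V^g$, with values in the space of $\rho$, such that $P(xA)=\rho_0(\tp A)P(x)$ for all $A$ in $\GL_g(\R)$. The {\it harmonic theta series}
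$$\theta_{L,P}(\tau)=\sum_{x\in L^g}P(x)\,e^{\pi i\tr((x\cdot x)\tau)},$$
where $x\cdot x$ is the Gram matrix of $x$, is a cuspform of weight $\rho$ for $\Sp_{2g}(\Z)$.

The classical basis problem asks whether these series span all cuspforms when $L$ runs over {\it all} the even unimodular lattices of rank $n$. In rank $32$ there are already more than a billion of them. Sometimes far fewer are needed: Chenevier and Ta\"ibi \cite{CT1,CT2} showed that every Siegel modular form of weight $13$ and level one, in any genus, is a harmonic theta series of the Leech lattice. This raises a general question. {\it Which cuspforms are theta series of one given lattice?}

There is a simple necessary condition. Write the Fourier expansion of a cuspform of weight $\rho$ as $F=\sum_T a(T)e^{\pi i\tr(T\tau)}$, with $T$ even and positive definite. As in \cite{BR}, define its {\it primitive coefficients} $a^*(T)$ by induction on $\det T$, by the formula
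\begin{equation}\label{prim}
a(T)=\sum_{A}\rho_0(\tp A)\,a^*(T[A^{-1}]).
\end{equation}
Here $A$ runs over the nonsingular matrices in $\GL_g(\Z)\backslash {\rm M}_g(\Z)$, we write $T[A]=\tp ATA$, and $a^*$ is zero on matrices which are not even. Call $x\in L^r$ {\it primitive} if it is part of a basis of $L$, and say then that $x\cdot x$ is {\it primitively represented} by $L$. For $F=\theta_{L,P}$, the coefficient $a^*(T)$ is the sum of $P(x)$ over the primitive $x$ with $x\cdot x=T$. It thus vanishes if there is no such $x$. Our main result is that in large weight there is no other constraint.

\begin{theointro}\label{main}
Assume $n>4g+4$. There is a constant $k_0=k_0(L,g)$ such that for any $\rho$ with $k_g\geq k_0$, and any cuspform $F$ of weight $\rho$ for $\Sp_{2g}(\Z)$, the following are equivalent:
\begin{itemize}
\item[(i)] we have $F=\theta_{L,P}$ for some $P$;
\item[(ii)] we have $a^*(T)=0$ for every $T$ not primitively represented by $L$;
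\item[(iii)] we have $a^*(T)=0$ for every such $T$ whose minimum is $\leq k_0$.
\end{itemize}
\end{theointro}

The constant does not depend on the differences $k_i-k_g$. Recall that the {\it order} of $F$ is half the least minimum of a matrix $T$ with $a(T)\neq0$.

\begin{corointro}\label{coro}
{\rm (i)} In the situation of Theorem \ref{main}, every cuspform of order $>k_0/2$ is a harmonic theta series of $L$.

{\rm (ii)} For each $g\geq 1$ there is an even unimodular lattice $L$ such that every cuspform for $\Sp_{2g}(\Z)$ with $k_g$ large enough is a harmonic theta series of $L$.
\end{corointro}

Theorem \ref{main} applies to the Leech lattice for $g\leq 4$. For instance, all large powers of Schottky's form are theta series of this lattice. For $g\leq 2$ the answer is particularly simple.

\begin{theointro}\label{leech}
Assume $g\leq 2$ and $k_g$ large enough. A cuspform of weight $\rho$ for $\Sp_{2g}(\Z)$ is a harmonic theta series of the Leech lattice if, and only if, it has order $\geq 2$.
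\end{theointro}

Some condition on the weight is needed in Theorem \ref{main}. Indeed, ${\rm E}_8^4$ primitively represents all positive even integers, but its orthogonal group fixes no nonzero harmonic quadratic form, so the cuspform of weight $18$ is not one of its theta series. Our proof uses a compactness argument and gives no explicit value of $k_0$. It says nothing about $n\leq 4g+4$, which is the range containing the four forms of \cite{CT1}.

Here is the idea of the proof. Suppose that $F\neq 0$ satisfies (iii) and is orthogonal to the theta series of $L$. View $F$ as a function on $\Sp_{2g}(\R)$ and choose a point where its modulus is maximal. As the weight grows, this point singles out an even lattice of some rank $r\leq g$, and (iii) forces this lattice to be primitively represented by $L$ (\S\ref{secmax}). From one such representation we build a theta function of $L$ which concentrates near the chosen point and its Hecke translates (\S\ref{sectest} and \S\ref{secprop}). Orthogonality then expresses the maximal value of $F$ as a combination of its other values, with coefficients whose moduli add up to less than $1/5$. This is absurd. Corollary \ref{coro} and Theorem \ref{leech} are deduced in \S\ref{seccompl}.

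Let us finally discuss earlier work. The basis problem goes back to Hecke and Eichler. In level one, it was solved by Waldspurger \cite{W} for $g=1$, and by B\"ocherer \cite{Bo1} for scalar weights and $n>4g$. Since $8$ divides $n$, our hypothesis on $n$ is the same as B\"ocherer's for even $g$, and excludes one more rank for odd $g$. Extensions to squarefree level and to the Weil representation are given in \cite{BKS} and \cite{Mu}. These works average over a genus of lattices and apply Siegel's mass formula in genus $2g$. They concern a single lattice only when the class number is one, as for ${\rm E}_8$. We keep from them the doubling of variables, but the mass formula is of no help here and is replaced by an asymptotic analysis. Several other ideas are borrowed. The study of a cuspform at its maximum is due to Siegel and was developed by Eichler and by Poor and Yuen \cite{PY}. The use of a differential operator to remove the degenerate terms of a theta series goes back to Maass, see also \cite{KR}. The semiclassical point of view is inspired by the orbit method of Nelson and Venkatesh \cite{NV}.

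\bigskip
\begin{center}{\sc General notations and terminology}\end{center}

We set $\ee(z)=e^{2\pi iz}$ and denote by $\Sym_r$ the space of real symmetric matrices of size $r$. A matrix of size $r$ is viewed, when needed, as the upper left block of a larger one. For $t,x$ in $V^g$ we set $(t|x)=\sum_i t_i\cdot x_i$. We shall use twice the inequality
\begin{equation}\label{zeta}
\prod_{j\geq4}\zeta(j)\leq\exp\sum_{m\geq2}\frac1{m^3(m-1)}<\frac65 .
\end{equation}

Let $E=\R^{2g}$ with its symplectic basis $e_1,\dots,e_g,f_1,\dots,f_g$, and write the symplectic form as $\langle v,w\rangle=\tp vJw$. We set $\Lambda=\Z^{2g}$, $G=\Sp_{2g}(\R)$, $\Gamma=\Sp_{2g}(\Z)$ and
$$\uu(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix}=1+BJ,\qquad \mm(A)=\begin{pmatrix}A&0\\0&\tp A^{-1}\end{pmatrix}.$$

We now recall some standard facts about the Weil representation and the Weyl calculus \cite[Ch. 1, 2, 4]{Fo}. An element $\eta=\sum_i(t_i\otimes e_i+y_i\otimes f_i)$ of $V\otimes E$ acts on the Schwartz space $\mathcal S(V^g)$ by
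$$\pi(\eta)\varphi(x)=\ee\big((t|x-y/2)\big)\,\varphi(x-y).$$
The Weil representation $\omega$ of $G$ is unitary, is continuous on $\mathcal S(V^g)$, and satisfies $\omega(h)\pi(\eta)\omega(h)^{-1}=\pi(h\eta)$. We have
$$\omega(\uu(B))\varphi(x)=\ee(\tfrac12\tr B(x\cdot x))\,\varphi(x),\qquad\omega(\mm(A))\varphi(x)=(\det A)^{n/2}\varphi(xA).$$

A {\it symbol} is a function of $\xi\in\Hom(E,V)=V^{2g}$, a space dual to $V\otimes E$. To the symbol $b(\xi)=\int\widehat b(\eta)\ee(\xi(\eta))\,d\eta$ we attach the operator $\Op(b)=\int\widehat b(\eta)\pi(\eta)\,d\eta$. Schwartz symbols correspond to operators with Schwartz kernels, with equality of ${\rm L}^2$-norms, and polynomial symbols to differential operators. The conjugate $\omega(h)\Op(b)\omega(h)^{-1}$ has symbol $b(\xi h)$. The Lie algebra of $G$ consists of the $YJ$ with $Y\in\Sym_{2g}$, and
$$d\omega(YJ)=2\pi i\,\Op(Q_Y),\qquad\text{where } Q_Y(\xi)=\tfrac12\tr Y(\xi\cdot\xi).$$

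We write $(\,,)$ for the Hermitian pairing between Schwartz functions and tempered distributions. The Dirac comb $\delta=\sum_{x\in L^g}\delta_x$ is fixed by $\Gamma$, since $L$ is even unimodular. For a self-dual lattice $M=h\Lambda$ in $E$ we may thus set $\delta_M=\omega(h)\delta$. This distribution is fixed by $\pi(v\otimes w)$ for $v\in L$ and $w\in M$, as one sees by reducing to $M=\Lambda$ and $w\in\Z e_1$. The {\it theta function} of $\varphi\in\mathcal S(V^g)$ is the function $\Theta_\varphi(h)=(\omega(h)\varphi,\delta)$ on $\Gamma\backslash G$. We use the same notations in other genera.

In \S\S\ref{secmax}--\ref{secprop} we assume $n>4g+4$, that is, $n/2-2g\geq4$.

\section{A cuspform of large weight near its maximum}\label{secmax}

Fix a nonzero linear form $\ell$ on the space of $\rho$ with $\ell\circ\rho({\rm diag}(z_i))=\prod_i z_i^{k_i}\,\ell$. To a cuspform $F$ we attach the function
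$$\Phi(h)=\ell\big(\rho(ih_3+h_4)^{-1}F(h\cdot i1_g)\big),\qquad h=\begin{pmatrix}h_1&h_2\\h_3&h_4\end{pmatrix}\in G.$$
It is rapidly decreasing on $\Gamma\backslash G$, and is nonzero if $F$ is.

\begin{lemm}\label{orth}
Assume $F$ is orthogonal to all the $\theta_{L,P}$ of weight $\rho$ for the Petersson product. Then we have $\int_{\Gamma\backslash G}\Theta_\varphi\overline\Phi=0$ for all $\varphi\in\mathcal S(V^g)$.
\end{lemm}

\begin{proof}
The integral is continuous in $\varphi$, so we may assume that $\varphi$ is in the dense subspace $\mathcal F$ of products of a polynomial and of $e^{-\pi(x|x)}$. We have $\mathcal F=\mathcal H\oplus\mathfrak p^+\mathcal F$, where $\mathcal H$ is the kernel of $\mathfrak p^-$ and corresponds to the pluriharmonic polynomials \cite{KV}. As $F$ is holomorphic, $\Phi$ is killed by $\mathfrak p^-$, and the integral vanishes on $\mathfrak p^+\mathcal F$. For $\varphi$ in $\mathcal H$, only its component of the same ${\rm U}(g)$-type as $\Phi$ matters. This component is a sum of coordinates of functions $Pe^{-\pi(x|x)}$ with $P$ as in the introduction. By Schur's relations, the integral is a linear combination of the Petersson products of $F$ with these $\theta_{L,P}$.
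\end{proof}

Let $D$ be the diagonal matrix which multiplies $e_i$ and $f_i$ by $\sqrt{k_i/2\pi}$. It commutes with $J$. For $Y\in{\rm M}_{2g}(\R)$ we set
$$X_Y=D^{-1}YD^{-1}J,\qquad \cay(Y)=(1+X_Y/2)(1-X_Y/2)^{-1}.$$
The restriction of $\cay$ to $\Sym_{2g}$ is a rescaled Cayley chart of $G$, which covers $G$ up to a null set. We have $X_YX_{Y'}=X_{YD^{-2}JY'}$. For bounded $Y,Y'$ and $k_g\to\infty$, this gives
\begin{equation}\label{law}
\begin{gathered}
(1+X_Y)(1+X_{Y'})=1+X_{Y+Y'+o(1)},\\
\cay(Y)=1+X_{Y+o(1)}=\exp X_{Y+o(1)},\qquad 1+X_Y=\cay(Y+o(1)).
\end{gathered}
\end{equation}

\begin{lemm}\label{profile}
Assume $|\Phi|\leq1$. When $k_g\to\infty$ we have
$$\Phi(h\,\cay(Y))=\ee(\tfrac12\tr Y)\,\Phi(h)+o(1),$$
uniformly in $\rho$, $F$, $h\in G$, and $Y$ in a bounded subset of $\Sym_{2g}$.
\end{lemm}

\begin{proof}
Let $X_\alpha$ be fixed root vectors for the compact torus ${\rm SO}(2)^g$, with $\alpha=\pm\varepsilon_i\pm\varepsilon_j$ (possibly $i=j$). The function $\Phi$ has weight $(k_1,\dots,k_g)$ under this torus. It is killed by one of $X_\alpha,X_{-\alpha}$: by holomorphy if $\alpha$ is noncompact, and because $\ell$ is an extremal weight vector otherwise. On a coset of the corresponding subgroup ${\rm SU}(1,1)$ or ${\rm SU}(2)$, it is thus given by a holomorphic function $f(z)$, with
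$$|\Phi|=|f(z)|\,(1\mp|z|^2)^{\pm\kappa/2}\quad\text{and}\quad 0\leq\kappa\leq k_i+k_j.$$
Cauchy's inequality on the disc of radius $(2+\kappa)^{-1/2}$ gives $|X_\alpha\Phi|\ll(k_i+k_j)^{1/2}$.

The coefficient of $X_\alpha$ in $X_Y$ is $O((k_ik_j)^{-1/2})$, and the toral component of $X_Y$ multiplies $\Phi$ by $\pi i\tr Y$. So we have $X_Y\Phi=\pi i(\tr Y)\Phi+O(k_g^{-1/2})$ on $G$. We conclude by integrating along a one-parameter subgroup and using \eqref{law}.
\end{proof}

For $1\leq r\leq g$ and $T_0$ even and positive definite of size $r$, set
$$\Phi_{T_0}(h)=\int_{\Sym_r/\Sym_r(\Z)}\Phi(\uu(B)h)\,\ee(-\tfrac12\tr BT_0)\,dB.$$
This function is attached to the part of the Fourier series of $F$ in which $T$ has upper left block $T_0$.

\begin{lemm}\label{fj}
Assume $|\Phi|\leq1$, and $a^*(T)=0$ for all $T$ with upper left block $T_0$. Then we have $|\Phi_{T_0}|\leq1/4$.
\end{lemm}

\begin{proof}
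In \eqref{prim} we may take $A=A'\widetilde A_0$. Here $\widetilde A_0={\rm diag}(A_0,1_{g-r})$, the nonsingular matrix $A_0$ runs over $\GL_r(\Z)\backslash{\rm M}_r(\Z)$, and $A'$ runs over the classes of matrices of the shape $\left(\begin{smallmatrix}1_r&*\\0&*\end{smallmatrix}\right)$. Let $a^\flat(T)$ be the part of the sum \eqref{prim} with $A_0=1$. Define $\Psi_{T_0}$ like $\Phi_{T_0}$, with $a^\flat$ in place of $a$. Then we have
$$\Phi_{T_0}(h)=\sum_{A_0}|\det A_0|^{-n/2}\,\Psi_{T_0[A_0^{-1}]}(\mm(\widetilde A_0)h),$$
a finite sum since $T_0[A_0^{-1}]$ must be even. This identity holds for every $T_0$, so by induction on the determinant the series $\Psi$ converge and are bounded.

We have $\sum_{A_0}|\det A_0|^{-n/2}=\prod_{i=0}^{r-1}\zeta(n/2-i)<6/5$. The largest sup norm $M$ of the functions $\Psi_{T_0[A_0^{-1}]}$ therefore satisfies $M\leq1+M/5$, so $M\leq5/4$. As $T$ and $T[A'^{-1}]$ have the same upper left block, the assumption gives $\Psi_{T_0}=0$. Hence $|\Phi_{T_0}|\leq M/5\leq1/4$.
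\end{proof}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) of Theorem \ref{main} are clear. {\it Until the end of \S\ref{secprop} we assume that the theorem is false.} For each integer $\nu$ there is then a weight with $k_g\geq\nu$, and a nonzero cuspform $F_\nu$ of that weight, which satisfies (iii) with $k_0=\nu$ and is orthogonal to all the $\theta_{L,P}$. We normalize it, and choose $h_\nu\in G$, so that
$$\Phi_\nu(h_\nu)=1=\sup|\Phi_\nu|.$$
The objects $D$, $X_Y$, $\cay$ now depend on $\nu$, and all limits are for $\nu\to\infty$. Set $\iota_\nu=Dh_\nu^{-1}$. For any $B\in{\rm M}_{2g}(\R)$ we have
\begin{equation}\label{conj}
h_\nu^{-1}(1+BJ)h_\nu=1+X_Y,\qquad\text{with } Y=\iota_\nu B\,\tp\iota_\nu .
\end{equation}

\begin{prop}\label{limit}
After passing to a subsequence, and multiplying each $h_\nu$ on the left by an element of $\Gamma$, there is an integer $0\leq r\leq g$ such that the following holds, with $I=\R e_1\oplus\dots\oplus\R e_r$.
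\begin{itemize}
\item[(i)] The nonzero vectors of $\iota_\nu\Lambda$ have length $>1$, and the restriction of $\iota_\nu$ to $I$ converges to an injection $\iota:I\to E$.
\item[(ii)] Fix integers $N,R\geq1$. For $\nu$ large, any $w\in\frac1N\Lambda$ with $|\iota_\nu w|\leq R$ is in $I$, and any $B\in\frac1N{\rm M}_{2g}(\Z)$ with $|\iota_\nu B\,\tp\iota_\nu|\leq R$ is in ${\rm M}_r(\Q)$.
\item[(iii)] The Gram matrix $T_0$ of $\iota e_1,\dots,\iota e_r$ is primitively represented by $L$.
\end{itemize}
\end{prop}

\begin{proof}
Let $w\in\Lambda$ be nonzero. The mean value of $\Phi_\nu((1+t\,w\,\tp wJ)h_\nu)$ for $t\in[0,1]$ is $0$. Indeed, we may assume $w\in\Z e_1$, and $F_\nu$ has no Fourier coefficient with $T_{11}=0$. If $|\iota_\nu w|\leq1$, Lemma \ref{profile} and \eqref{conj} show that this mean value is $\int_0^1\ee(t|\iota_\nu w|^2/2)\,dt+o(1)$, which has modulus $\geq2/\pi+o(1)$. So we have $|\iota_\nu w|>1$ for $\nu$ large.

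Choose a basis $w_1,\dots,w_{2g}$ of $\Lambda$, depending on $\nu$, whose image under $\iota_\nu$ is Minkowski reduced. We have then
\begin{equation}\label{mink}
\Big|\sum_i z_i\,\iota_\nu w_i\Big|\asymp\sum_i|z_i|\,|\iota_\nu w_i|\qquad(z_i\in\R).
\end{equation}
Along a subsequence, there is an $r$ such that $\iota_\nu w_i$ converges for $i\leq r$ and tends to infinity for $i>r$. For $i,j\leq r$ the integer $\langle w_i,w_j\rangle=\langle D^{-1}\iota_\nu w_i,D^{-1}\iota_\nu w_j\rangle$ tends to $0$, so it is eventually $0$. Hence $r\leq g$, and using $\Gamma$ we may assume $w_i=e_i$ for $i\leq r$. Now (i) and (ii) follow from \eqref{mink} and from the resulting estimate for the basis $\iota_\nu w_i\otimes\iota_\nu w_j$ of $E\otimes E$.

For (iii) we may assume $r\geq1$. By Lemma \ref{profile}, $\Phi_\nu(\uu(B)h_\nu)$ tends to $\ee(\frac12\tr BT_0)$, locally uniformly in $B\in\Sym_r$. Taking $B$ integral shows that $T_0$ is even, and then $(\Phi_\nu)_{T_0}(h_\nu)$ tends to $1$. Suppose $T_0$ is not primitively represented by $L$. Then neither is any $T$ with upper left block $T_0$, and the minimum of such a $T$ is at most that of $T_0$. Lemma \ref{fj} thus applies to $F_\nu$ for $\nu$ large, a contradiction.
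\end{proof}

\section{A theta function concentrated near a Hecke orbit}\label{sectest}

By Proposition \ref{limit} (iii), there is an isometric embedding $\xi_0:E\to V$ such that $x^0=(\xi_0\iota e_i)_{i\leq r}$ is a primitive element of $L^r$. For $w\in V^r$ set
$$\Xi_w=\{\xi\in\Hom(E,V)\ |\ \xi\iota e_i=w_i\text{ for }i\leq r\}.$$
Choose an orthonormal basis of $V$ whose first $2g$ vectors span $\xi_0(E)$. View $\xi$ as an $n\times2g$ matrix $(\xi_{aj})$, and let $\Delta(\xi)$ be the determinant of its first $2g$ rows. Fix a smooth compactly supported symbol $f\geq0$ with $f(\xi_0)>0$. We take its support so small that $\Delta$ does not vanish on it, and that it meets no $\Xi_w$ with $w\in L^r\smallsetminus\{x^0\}$. We set
$$s=\det D,\qquad Z=\Op(\Delta),\qquad \mathcal B_\nu=s^{-2}\,Z\;\Op\big(f(\xi D^{-1})\big)\,Z.$$
The operator $\mathcal B_\nu$ has a Schwartz kernel, so $\mathcal B_\nu\,\omega(h_\nu)^{-1}\delta$ is a Schwartz function. Its theta function is
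$$K_\nu(h)=\big(\omega(h)\,\mathcal B_\nu\,\omega(h_\nu)^{-1}\delta,\ \delta\big).$$

We need some notations to describe $K_\nu$. The logarithmic derivative of the Cayley transform is $dX\mapsto(1+X/2)^{-1}dX\,(1-X/2)^{-1}$. We may thus normalize the Haar measure of $G$, independently of $\nu$, so that in the chart $\cay$ it is
\begin{equation}\label{haar}
s^{-2g-1}\beta_\nu(Y)^{-2g-1}\,dY,\quad\text{with }\beta_\nu(Y)=|\det(1+\tfrac12X_Y)|=|\det(1+\tfrac12D^{-2}JY)|.
\end{equation}
The map $\gamma\mapsto\gamma^{-1}\Lambda$ identifies $\Gamma\backslash\Sp_{2g}(\Q)$ with the set of self-dual lattices in $\Q^{2g}$. Set $d(\gamma)=[\Lambda:\Lambda\cap\gamma^{-1}\Lambda]$. For $\sigma>2g+1$ we have
\begin{equation}\label{hecke}
\sum_{\gamma\in\Gamma\backslash\Sp_{2g}(\Q)}d(\gamma)^{-\sigma}=\frac{\prod_{i=1}^{2g}\zeta(\sigma-i)}{\prod_{i=1}^{g}\zeta(2\sigma-2i)}\ \leq\ \prod_{i=1}^{2g}\zeta(\sigma-i).
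\end{equation}
This is B\"ocherer's identity for the standard Hecke series \cite{Bo2}, applied to the degree character.

Let $\mathcal P\subset\Sp_{2g}(\Q)$ be the stabilizer of $I$, and let $\mathcal U=\uu(\Sym_r(\Q))$. We have $\Sp_{2g}(\Q)=\Gamma\mathcal P$. Fix a set $\mathcal R\subset\mathcal P$ of representatives of $\Gamma\backslash\Sp_{2g}(\Q)/\mathcal U$ containing $1$. For $\gamma\in\mathcal P$, let $U_\gamma$ be the lattice of all $B\in\Sym_r$ with $\gamma\uu(B)\gamma^{-1}\in\Gamma$. Denote its covolume by $v(\gamma)$, normalized by $v(1)=1$.

\begin{prop}\label{major}
There is a constant $C$ such that for all $\nu$, and all measurable functions $\psi\geq0$ on $\Gamma\backslash G$, we have
$$s^{2g+1-n}\int_{\Gamma\backslash G}|K_\nu|\,\psi\ \leq\ C\sum_{\gamma\in\Gamma\backslash\Sp_{2g}(\Q)}d(\gamma)^{-n/2}\int_{\Sym_{2g}}\frac{\psi(\gamma h_\nu\cay(Y))\,dY}{\det(1+Y^2)^{g+1/2}}.$$
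\end{prop}

For $\psi=1$ the right-hand side is finite. This follows from \eqref{hecke}, since the measure in the integral is the ${\rm U}(2g)$-invariant measure on the compact Lagrangian Grassmannian.

\begin{prop}\label{local}
There are complex numbers $\mu(\gamma)$, for $\gamma\in\mathcal R$, and a Lebesgue measure on $\Xi_{x^0}$, such that
$$s^{-n}K_\nu(\gamma h_\nu\cay(Y))\ \longrightarrow\ \mu(\gamma)\int_{\Xi_{x^0}}\ee(Q_Y(\xi))\,\Delta(\xi)^2f(\xi)\,d\xi,$$
locally uniformly in $Y\in\Sym_{2g}$. We have $\mu(1)=1$ and $\sum_{\gamma\in\mathcal R}|\mu(\gamma)|\,v(\gamma)<6/5$.
\end{prop}

Both propositions are proved in \S\ref{secprop}. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{main}]
Set $\mathfrak u=\iota\,\Sym_r\,\tp\iota\subset\Sym_{2g}$ and
$$H(Y)=\int_{\Xi_{x^0}}\ee\big(\tfrac12\tr Y(\xi\cdot\xi-1)\big)\,\Delta(\xi)^2f(\xi)\,d\xi.$$
The map $\xi\mapsto\xi\cdot\xi-1$ sends $\Xi_{x^0}$ to the space of symmetric forms vanishing on $\iota I\times\iota I$, which is the dual of $\Sym_{2g}/\mathfrak u$. It is a submersion at each injective $\xi$, and it sends $\xi_0$ to $0$. The image of the measure $\Delta^2f\,d\xi$ thus has a smooth compactly supported density, which is positive at $0$. So $H$ is a Schwartz function on $\Sym_{2g}/\mathfrak u$, and its integral $H_0$ over this space is $>0$.

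Fix a finite subset $\mathcal R_0\subset\mathcal R$ containing $1$, and a continuous compactly supported function $\chi_0:\Sym_{2g}/\mathfrak u\to[0,1]$. For $\gamma\in\mathcal R_0$, choose a continuous compactly supported function $\chi_\gamma\geq0$ on $\Sym_{2g}$ with $\sum_{B\in U_\gamma}\chi_\gamma(Y+\iota B\,\tp\iota)=\chi_0(Y)$. Define a function on $\Gamma\backslash G$ by
$$\psi_\nu(h)=\sum\chi_\gamma(Y'),$$
the sum being over the pairs $(\gamma,Y')$ with $\gamma\in\mathcal R_0$ and $\gamma h_\nu\cay(Y')\in\Gamma h$. We claim that for a fixed $\gamma'\in\Sp_{2g}(\Q)$ we have, locally uniformly in $Y$,
\begin{equation}\label{cutoff}
\psi_\nu(\gamma'h_\nu\cay(Y))\longrightarrow
\begin{cases}\chi_0(Y)&\text{if }\gamma'\in\Gamma\mathcal R_0\,\mathcal U,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the terms of the sum correspond to the elements $1+BJ$ of $\gamma^{-1}\Gamma\gamma'$ with $(1+BJ)h_\nu\cay(Y)=h_\nu\cay(Y')$. Such a $B$ has bounded denominators. By \eqref{law} and \eqref{conj}, the matrix $Y'$ is bounded if and only if $\iota_\nu B\,\tp\iota_\nu$ is, and then $Y'=Y+\iota_\nu B\,\tp\iota_\nu+o(1)$. In this case, Proposition \ref{limit} (ii) shows $1+BJ\in\mathcal U$ for $\nu$ large. Finally, the set of $B$ with $\uu(B)\in\mathcal U\cap\gamma^{-1}\Gamma\gamma'$ is a coset of $U_\gamma$ if $\gamma'\in\Gamma\gamma\,\mathcal U$, and is empty otherwise. This proves \eqref{cutoff}. Applying it to the $\gamma'\in\mathcal R_0$, we also get $0\leq\psi_\nu\leq1+o(1)$ on all of $\Gamma\backslash G$.

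By Lemma \ref{orth}, we have
\begin{equation}\label{split}
s^{2g+1-n}\int_{\Gamma\backslash G}K_\nu\overline\Phi_\nu\,\psi_\nu=s^{2g+1-n}\int_{\Gamma\backslash G}K_\nu\overline\Phi_\nu\,(\psi_\nu-1).
\end{equation}
Unfold the left-hand side using \eqref{haar}, and note that $\beta_\nu\to1$ locally uniformly. By Lemma \ref{profile} and Proposition \ref{local}, this side is
$$\Big(\sum_{\gamma\in\mathcal R_0}\mu(\gamma)\,v(\gamma)\,\overline{\Phi_\nu(\gamma h_\nu)}\Big)\int_{\Sym_{2g}/\mathfrak u}\chi_0H\ +\ o(1).$$
The term $\gamma=1$ of the sum equals $1$, so the sum has modulus $\geq4/5$.

Now take $\mathcal R_0$ large, and $\chi_0$ equal to $1$ on a large ball. Then the left-hand side of \eqref{split} has modulus $>H_0/2$ for $\nu$ large. By Proposition \ref{major}, \eqref{cutoff} and dominated convergence, the right-hand side has modulus $<H_0/2$ for $\nu$ large. This contradiction proves the theorem.
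\end{proof}

\section{Properties of the theta functions $K_\nu$}\label{secprop}

In this section we prove Propositions \ref{major} and \ref{local}. We begin with some remarks on symbols. We say that the operator $\Op(b(\xi D^{-1}))$ has {\it reduced symbol} $b$.

The operations $\mathcal B\mapsto\pi(\eta_1)\,\mathcal B\,\pi(\eta_2)^{-1}$ act on reduced symbols by the representation $\pi$ of genus $2g$. More precisely, they act through the map
$$j(v,w)=\big(D(v-w),\ \tfrac12D^{-1}J(v+w)\big)$$
from $E\oplus E$ to $\R^{4g}$, which is symplectic for the form $\langle v,v'\rangle-\langle w,w'\rangle$. This follows from $\pi(\eta)\pi(\eta')=\ee(\frac12\langle\eta,\eta'\rangle)\pi(\eta+\eta')$. Since $D^{-1}\to 0$, we have
\begin{equation}\label{classical}
j(D^{-1}v,0)\to(v,0)\qquad\text{and}\qquad j(0,-D^{-1}v)\to(v,0).
\end{equation}
So left or right multiplication by $\Op((\xi D^{-1})_{aj})$ acts on reduced symbols as multiplication by $\xi_{aj}$, plus a derivation whose constant coefficients tend to $0$.

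The operators $\Op(\xi_{aj})$ in distinct rows commute, and $Z$ is the determinant of their first $2g$ rows. It follows that the reduced symbol $f_\nu$ of $\mathcal B_\nu$ tends to $\Delta^2f$ in $\mathcal S(V^{2g})$.

Next, write $\cay(Y)=\exp X_{Y+o(1)}$. Left multiplication by $\omega(\cay(Y))$ acts on reduced symbols by the Weil representation of an element of $\Sp_{4g}(\R)$. By \eqref{classical} and the formula for $d\omega$, this element tends to $\uu(Y)$. So the reduced symbol $f_{\nu,Y}$ of $\omega(\cay(Y))\mathcal B_\nu$ satisfies
\begin{equation}\label{symb}
f_{\nu,Y}\longrightarrow f_Y:=\ee(Q_Y)\,\Delta^2f\quad\text{in }\mathcal S(V^{2g}),\text{ locally uniformly in }Y.
\end{equation}

The next lemma explains the role of $Z$. Set $E_1=j(E\oplus0)$ and $E_2=j(0\oplus E)$.

\begin{lemm}\label{kill}
Let $y$ be a nonzero vector of $E_1$ or of $E_2$. Any tempered distribution on $V^{2g}$ which is invariant under $\pi(V\otimes y)$ vanishes on $f_\nu$.
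\end{lemm}

\begin{proof}
Expanding along the first column gives $Z=\sum_a\Op(\xi_{a1})Z_a=\sum_aZ_a\Op(\xi_{a1})$, for some differential operators $Z_a$. The $\Op(\xi_{a1})$ are, up to a constant, infinitesimal generators of $\pi(V\otimes e_1)$. We have $\Delta(\xi h)=\Delta(\xi)$ for $h\in G$, so $Z$ commutes with $\omega(G)$. There are thus similar expressions with $e_1$ replaced by any nonzero $v\in E$. As $\mathcal B_\nu$ has a factor $Z$ on each side, it is killed by any continuous linear form invariant under left, or right, multiplication by $\pi(V\otimes v)$.
\end{proof}

\begin{lemm}\label{thetabound}
Let $M$ be a self-dual lattice in $\R^{4g}$. There is a Lagrangian subspace $W$, spanned by vectors of $M$, with $W\cap E_1=0$ and
$$|(f_\nu,\delta_M)|\ll{\rm covol}(W\cap M)^{-n/2}.$$
The implied constant is independent of $M$ and $\nu$.
\end{lemm}

\begin{proof}
Write $M=z^{-1}\Z^{4g}$, with $z$ in a Siegel set of $\Sp_{4g}(\R)$. We have $z=\uu(B)\,\mm(A\epsilon^{-1})\,z_0$, where $z_0\in{\rm U}(2g)$, the matrices $B$ and $A$ are bounded, $A$ is upper unipotent, and $\epsilon$ is diagonal with entries $0<\epsilon_1\ll\dots\ll\epsilon_{2g}\ll1$. The vectors $w_i=z^{-1}e_i$ and $w'_i=z^{-1}f_i$ form a symplectic basis of $M$, with $|w_i|\ll\epsilon_i$ and $|w'_i|\ll\epsilon_i^{-1}$. We have
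$$(f_\nu,\delta_M)=\sum_{x\in L^{2g}}(\omega(z)f_\nu)(x).$$
The functions $\omega(z_0)f_\nu$ stay in a bounded subset of $\mathcal S(V^{2g})$. For any $N$, the term of index $x$ is therefore
$$\ll_N(\det\epsilon)^{-n/2}\Big(1+\sum_i|x_i|/\epsilon_i\Big)^{-N}.$$
In particular the sum is $\ll(\det\epsilon)^{-n/2}$. Let $W_p$ be the span of $w_1,\dots,w_p$. If $W_{2g}\cap E_1=0$, we may take $W=W_{2g}$.

Otherwise, let $p$ be minimal such that $W_p$ contains a nonzero vector $y$ of $E_1$ or $E_2$. If $x_1=\dots=x_p=0$, the linear form $b\mapsto(\omega(z)b)(x)$ is invariant under $\pi(V\otimes y)$. The term of index $x$ then vanishes by Lemma \ref{kill}. Summing the remaining terms gives
\begin{equation}\label{gain}
|(f_\nu,\delta_M)|\ll(\det\epsilon)^{-n/2}\,\epsilon_p^{2ng}.
\end{equation}

For a symmetric matrix $(b_{il})_{i,l\geq p}$, consider the Lagrangian $W$ spanned by $W_{p-1}$ and by the vectors $w'_i+\sum_lb_{il}w_l$ with $i\geq p$. These are dense among the Lagrangians containing $W_{p-1}$. The condition $W\cap E_1=0$ is the nonvanishing of a polynomial of degree $\leq2g$ in the $b_{il}$. This polynomial is not zero. Indeed, by minimality of $p$, the isotropic space $j^{-1}W_{p-1}$ is the graph of an isometry between two subspaces of $E$, and this isometry extends to $E$ by Witt's theorem. We may thus achieve $W\cap E_1=0$ with integers $0\leq b_{il}\leq2g$. Then we have
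$${\rm covol}(W\cap M)\ll\epsilon_1\cdots\epsilon_{p-1}\,\epsilon_p^{-(2g-p+1)}\ll(\det\epsilon)\,\epsilon_p^{-4g},$$
and we conclude by \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{major}]
The number $K_\nu(h)$ is the sum over $L^g\times L^g$ of the kernel of $\omega(h)\mathcal B_\nu\omega(h_\nu)^{-1}$. This kernel is the image of $f_\nu$ under $s^{n/2}$ times a unitary map which intertwines two models of the representation $\pi$ of genus $2g$. By the Stone--von Neumann theorem, this unitary map is a Weil operator up to a scalar of modulus $1$. Hence we have
$$|K_\nu(h)|=s^{n/2}\,|(f_\nu,\delta_M)|,\qquad\text{with }M=j(h^{-1}\Lambda\oplus h_\nu^{-1}\Lambda).$$
The Lagrangian $W$ of Lemma \ref{thetabound} is the image of the map $w\mapsto j(h^{-1}\gamma w,h_\nu^{-1}w)$, for some $\gamma\in\Sp_{2g}(\Q)$, and $W\cap M$ is the image of $\Lambda\cap\gamma^{-1}\Lambda$. For $h$ outside a null set we may write $h=\gamma h_\nu\cay(Y)$. A direct computation then gives
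$$j(h^{-1}\gamma w,h_\nu^{-1}w)=(-Yw',w'),\qquad\text{with }w'=D^{-1}J(1+\tfrac12X_Y)^{-1}h_\nu^{-1}w.$$
So $W\cap M$ has covolume $d(\gamma)\,s^{-1}\beta_\nu(Y)^{-1}\det(1+Y^2)^{1/2}$, and
$$|K_\nu(h)|\ll s^n\,d(\gamma)^{-n/2}\left(\frac{\beta_\nu(Y)}{\det(1+Y^2)^{1/2}}\right)^{n/2}.$$
The quantity in brackets is uniformly bounded, because of the general inequality $\det(1+AY)^2\leq\det(1+A\,\tp A)\det(1+Y^2)$. We may thus replace its exponent $n/2$ by $2g+1$. It remains to bound the right-hand side by its sum over all $\gamma$, to integrate against $\psi$, and to unfold using \eqref{haar}.
\end{proof}

For two tempered distributions $\alpha,\alpha'$ on $V^g$, we denote by $[\alpha,\alpha']$ the distribution $\eta\mapsto(\pi(\eta)\alpha,\alpha')$ on $V\otimes E$. It is defined by $(\Op(b)\alpha,\alpha')=\int\widehat b\;[\alpha,\alpha']$.

\begin{lemm}\label{amb}
Let $\Lambda'\subset\Q^{2g}$ be a self-dual lattice, and set $d=[\Lambda:\Lambda\cap\Lambda']$. Then $[\delta,\delta_{\Lambda'}]$ is a sum of point masses of modulus $d^{-n/2}$, located at the points of $L\otimes(\Lambda+\Lambda')$. The mass at $0$ is $d^{-n/2}$.
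\end{lemm}

\begin{proof}
By the theory of symplectic elementary divisors we may assume $g=1$ and $\Lambda'=\mm(d)\Lambda$. We have then $\delta_{\Lambda'}=d^{-n/2}\sum_{x\in\frac1dL}\delta_x$. In the coordinates $(t,y)$ of $\eta$, the distribution $[\delta,\delta_{\Lambda'}]$ is
$$d^{-n/2}\sum_{y_0\in\frac1dL}\delta_{y_0}(y)\,\ee(t\cdot y/2)\sum_{x\in L}\ee(t\cdot x),$$
and we conclude by Poisson summation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Fix $\gamma\in\mathcal R$ and set $\Lambda'=\gamma^{-1}\Lambda$.

\smallskip
{\it Existence of the limit.} The operator $\omega(h_\nu\cay(Y))\,\mathcal B_\nu\,\omega(h_\nu)^{-1}$ has symbol $f_{\nu,Y}(\xi\iota_\nu^{-1})$. Therefore
$$s^{-n}K_\nu(\gamma h_\nu\cay(Y))=\int\widehat{f_{\nu,Y}}(\iota_\nu\eta)\;[\delta,\delta_{\Lambda'}](\eta).$$
By Lemma \ref{amb}, this is a sum over a fixed lattice with bounded coefficients. By Proposition \ref{limit}, the points $\iota_\nu\eta$ which occur are uniformly separated, and those with $\eta\notin V\otimes I$ tend uniformly to infinity. By \eqref{symb}, the sum thus converges to the integral of $\widehat{f_Y}(\iota\eta)$ against the restriction of $[\delta,\delta_{\Lambda'}]$ to $V\otimes I$.

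\smallskip
{\it Computation of the limit.} Write $I^\perp=I\oplus\overline E$, where $\overline E$ is spanned by the $e_i,f_i$ with $i>r$. We use a bar for the objects of genus $g-r$. Set $I_\Z=\Lambda\cap I$ and $I'=\Lambda'\cap I$, and let $\overline\Lambda'$ be the projection of $\Lambda'\cap I^\perp$ to $\overline E$. Let $q$ be the covolume of $I'$ in $I$, and let $d$ be the index of $\overline\Lambda\cap\overline\Lambda'$ in $\overline\Lambda$, which is also its index in $\overline\Lambda'$. We view $w\in V^r$ as a linear map $I\to V$.

Cut the two combs along $V^g=V^r\times V^{g-r}$:
$$\delta=\sum_{w\in L^r}\delta_w\otimes\overline\delta,\qquad\delta_{\Lambda'}=\sum_{w(I')\subset L}\delta_w\otimes\alpha_w.$$
The formulas for $\omega$ on the Levi subgroup and on the unipotent radical of $\mathcal P$ show that $\alpha_w$ is $q^{-n/2}\pi(\eta_w)\delta_{\overline\Lambda'}$, up to a scalar of modulus $1$. Here $\eta_w\in V\otimes\overline E$ is a rational linear function of $w$. By Lemma \ref{amb}, the $[\overline\delta,\alpha_w]$ are sums of point masses of modulus $(qd)^{-n/2}$, supported on a lattice independent of $w$. Let $\mu_w$ be the mass of $[\overline\delta,\alpha_w]$ at $0$, with $\mu_w=0$ if $w(I')\not\subset L$.

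The formula for $\pi$ now shows that the restriction of $[\delta,\delta_{\Lambda'}]$ to $V\otimes I=V^r$ is the distribution $\sum_{w\in L^r}\mu_w\,\ee((t|w))\,dt$. By Fourier inversion, the limit is
$$\sum_{w\in L^r}\mu_w\int_{\Xi_w}f_Y(\xi)\,d\xi,$$
for Lebesgue measures which do not depend on $\gamma$. By the choice of $f$, only $w=x^0$ contributes. This proves the first assertion, with $\mu(\gamma)=\mu_{x^0}$. We have $\mu(1)=1$ and $|\mu(\gamma)|\leq(qd)^{-n/2}$.

\smallskip
{\it The lattices with $\mu(\gamma)\neq0$.} Assume $\mu(\gamma)\neq0$. Then $x^0(I')\subset L$. As $x^0$ is primitive, $I'$ is a sublattice of $I_\Z$, of index $q$. There is a unique homomorphism $\phi:\overline\Lambda'\to(I'\otimes\Q)/I'$ such that
$$\Lambda'\cap I^\perp=\{y+y'\ |\ y\in\overline\Lambda',\ y'\in\phi(y)\}.$$
We claim that $\phi$ maps $\overline\Lambda\cap\overline\Lambda'$ into $I_\Z/I'$. Take $y\in\overline\Lambda\cap\overline\Lambda'$, $y'\in\phi(y)$ and $v\in L$. The operator $\pi(v\otimes y)$ fixes $\overline\delta$. Since $\pi(v\otimes(y+y'))$ fixes $\delta_{\Lambda'}$, the operator $\pi(v\otimes y)$ multiplies $\alpha_{x^0}$ by $\ee(-v\cdot x^0(y'))$. Applying $\pi(v\otimes y)$ to both arguments of $[\overline\delta,\alpha_{x^0}]$ does not change its mass at $0$, which is nonzero. So $v\cdot x^0(y')$ is an integer for all $v\in L$. As $L$ is unimodular and $x^0$ is primitive, we get $y'\in I_\Z$, as claimed.

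\smallskip
{\it The final estimate.} For given $I'$ and $\overline\Lambda'$, there are $q^{2g-2r}$ homomorphisms $\overline\Lambda\cap\overline\Lambda'\to I_\Z/I'$, and each has $d^r$ extensions $\phi$. Moreover, $\Lambda'\cap I^\perp$ determines the $\mathcal U$-orbit of $\Lambda'$, hence $\gamma\in\mathcal R$. Indeed, two self-dual lattices with the same intersection with $I^\perp$ have symplectic bases extending a common basis of this intersection, and $\mathcal U$ is the pointwise stabilizer of $I^\perp$ in $\Sp_{2g}(\Q)$. Finally, $U_\gamma$ is the lattice of symmetric tensors in $I'\otimes I'$, so $v(\gamma)=q^{r+1}$.

Set $\sigma=n/2-2g\geq4$. Using \eqref{hecke} in genus $g-r$, we obtain
$$\sum_{\gamma\in\mathcal R}|\mu(\gamma)|\,v(\gamma)\leq\sum_{I'\subset I_\Z}q^{-(\sigma+r-1)}\sum_{\overline\Lambda'}d^{-(n/2-r)}\leq\prod_{j=\sigma}^{\sigma+r-1}\zeta(j)\prod_{j=\sigma+r}^{n/2-r-1}\zeta(j).$$
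This is $<6/5$ by \eqref{zeta}.
\end{proof}

\section{Universal lattices and the Leech lattice}\label{seccompl}

For an integral $A$, the minimum of $T[A^{-1}]$ is at most that of $T$. So \eqref{prim} shows that, for any real $m$, the coefficients $a(T)$ vanish for all $T$ of minimum $\leq m$ if and only if the $a^*(T)$ do.

\begin{proof}[Proof of Corollary \ref{coro}]
Part (i) follows from this remark and Theorem \ref{main}. For (ii), it is enough to find an even unimodular lattice which primitively represents every even positive definite $T$ of size $g$, since we may then add copies of ${\rm E}_8$.

The closure of Minkowski's reduction domain is a rational polyhedral cone. Its even matrices thus form a monoid with finitely many generators $T_1,\dots,T_m$. Any even positive definite lattice embeds primitively in an even unimodular one \cite[\S1.12]{Ni}. So we may write $T_j=x^j\cdot x^j$, with $x^j\in L_j^g$ and $L_j$ even unimodular, in such a way that $x^j$ is primitive whenever $T_j$ is definite.

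Let $T=\sum_jc_jT_j$ be reduced and definite. For $c_j>0$, write $c_j=1+z_1^2+\dots+z_4^2$ and consider the element $(x^j,z_1x^j,\dots,z_4x^j)$ of $(L_j^5)^g$. Together, these elements represent $T$ by $\bigoplus_jL_j^5$. Some $T_j$ with $c_j>0$ has a nonzero first diagonal entry. Being reduced, it is definite, so the representation is primitive.
\end{proof}

By the remark above, Theorem \ref{leech} follows from Theorem \ref{main} and the next lemma.

\begin{lemm}
An even positive definite lattice of rank $\leq2$ embeds primitively in the Leech lattice if, and only if, it has no root.
\end{lemm}

\begin{proof}
The condition is necessary, and it is enough to prove the converse in rank $2$. We use Conway's description of the Leech lattice \cite[Ch. 10]{CS}. Split the $24$ coordinates into the six tetrads of a sextet, and scale them so that the inner product is $\frac12\sum_ix_iy_i$. The Leech lattice then contains every integral vector whose reduction modulo $2$ is in the Golay code and whose coordinate sum is divisible by $4$. The union of two tetrads is in that code. The lattice vectors supported on the last two tetrads form a copy of $\sqrt2\,{\rm E}_8$.

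Consider the following vectors, supported on the first four tetrads:
$$\begin{array}{ll}
x=(1,1,1,1\,|\,1,1,1,1\,|\,0^4\,|\,0^4),&y=(\pm1^4\,|\,0^4\,|\,{\pm1^4}\,|\,0^4),\\[2pt]
x'=(1,1,1,1\,|\,1,1,1,-1\,|\,2,0,0,0\,|\,0^4),\quad&y'=(\pm1^4\,|\,0^4\,|\,{\pm1^4}\,|\,2,0,0,0).
\end{array}$$
The signs are arbitrary, except for the last one, which is chosen to make the sum divisible by $4$. The pairs $(x,y)$, $(x,y')$ and $(x',y')$ realize all the Gram matrices $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ with $a\leq c$ in $\{4,6\}$ and $b$ an integer with $2|b|\leq a$.

Each of these pairs is primitive, and stays so if we add to its members any elements of $\sqrt2\,{\rm E}_8$. To see this, pair it with two lattice vectors of shape $(2,2,0^{22})$. Both have one entry at the end of the fourth tetrad, and their other entries are at the end of the second and of the third tetrad respectively. The resulting matrix is ${\rm diag}(\pm1,\pm1)$.

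Any even binary lattice has a Gram matrix
$$\begin{pmatrix}p_1+p_2&-p_1\\-p_1&p_1+p_3\end{pmatrix}$$
with integers $p_i\geq0$ of the same parity (Selling's parameters). Permuting the $p_i$ amounts to a change of basis. There is no root if and only if $p_i+p_j\geq4$ for all $i\neq j$. If $p_1\leq p_2\leq p_3$ and $p_1+p_3\geq8$, we may subtract $4$ from $p_3$ without losing these properties. Repeating this, we arrive at one of the Gram matrices realized above.

It remains to increase the parameters $p_i$ of such a pair by given multiples $4m_i\geq0$ of $4$. The lattice ${\rm E}_8$ contains every even positive definite lattice of rank $\leq3$ \cite[\S1.12]{Ni}. So there are pairwise orthogonal $v_1,v_2,v_3\in\sqrt2\,{\rm E}_8$ with $v_i\cdot v_i=4m_i$. We add $v_1+v_2$ to the first member of the pair and $v_3-v_1$ to the second.
\end{proof}

\end{document}
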